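\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{titlepage}
\vfill
\begin{center}
{\Large The ten parameters of $b\to s\,\nu\bar\nu$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{quotation}
New physics (NP) in $b\to s\nu\bar\nu$ is usually described by two real
parameters, $\epsilon$ and $\eta$. We show that for vector operators with
arbitrary neutrino flavor structure all observables, including spin
correlations and time-dependent asymmetries, are functions of ten real
parameters, and we find their exact range. Only $\epsilon$ and $\eta$ require
form factors. Six of the others follow from decays to one or two light hadrons,
without hadronic input and to all orders in QCD. They obey a single sharp
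inequality and test lepton flavor universality. They also satisfy an exact sum
rule if NP affects one neutrino flavor or is due to one $Z'$. The last two
parameters enter time-dependent triple products, from which they can be
extracted under stated non-degeneracy conditions. The eight clean parameters
form a real $4\times4$ matrix whose smallest eigenvalue is the optimal lower
bound on the lepton flavor violating share of the decays. Dineutrino data alone
can therefore in principle establish lepton flavor violation, although no
neutrino is detected. We prove that this is impossible without the last two
parameters.
\end{quotation}
\vfill
\end{titlepage}

\section{Introduction}

The rates of $B\to K^{(*)}\nu\bar\nu$ and $B\to X_s\nu\bar\nu$ and the $K^*$
polarization fraction depend on the Wilson coefficients $C_{L,R}$ through two
real combinations, $\epsilon$ and $\eta$~\cite{GLN,MNS,ABSW}. This is the basis
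of the analysis reviewed in~\cite{Kamenik}. It remains true when $C_{L,R}$ are
matrices in neutrino flavor, and it leads to sum rules among the
meson~\cite{BGNS} and baryon~\cite{KMS} rates, with coefficients that depend on
form factors. The Belle~II result
$Br(B^+\to K^+\nu\bar\nu)=(2.3\pm0.7)\times10^{-5}$~\cite{BelleII}, which is
$2.7\sigma$ above the standard model (SM), raises the question of how much more
these decays can reveal.

Two further sources of information are known. Mixing-induced asymmetries
measure weak phases without form factors, and were worked out for
flavor-diagonal couplings in~\cite{DFKN}. Polarized $\Lambda_b$ decays probe
the chirality of the quark current~\cite{AGT}. Their full angular distribution
was recently obtained by Altmannshofer and Roy~\cite{AR}, who assume universal
couplings and use lattice form factors to constrain three parameters, $|C_L|$,
$|C_R|$ and the relative phase. Lepton flavor itself has been tested by
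comparing dineutrino and charged lepton data through $SU(2)_L$
invariance~\cite{BGGH}. Its violation is also known to give a CP conserving
contribution to $K_L\to\pi^0\nu\bar\nu$~\cite{GN,GIM}.

Here we determine the full information content of $b\to s\nu\bar\nu$ for general
coupling matrices. The main results are the ten-parameter description
(\ref{eq:par})--(\ref{eq:G}), the form factor independent determinations
(\ref{eq:rho}) and (\ref{eq:w}), the optimal flavor bounds (\ref{eq:bound}), and
the inequality and sum rule (\ref{eq:region})--(\ref{eq:sumrule}). None of them
uses charged lepton data or a heavy quark expansion.

\section{Effective Hamiltonian}

For three left-handed neutrinos of negligible mass and conserved total lepton
number, the general dimension-six Hamiltonian is
\begin{equation}
\mathcal H_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{e^2}{16\pi^2}
\sum_{ij}\big[\bar s\gamma^\mu(C_L^{ij}P_L+C_R^{ij}P_R)b\big]
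\big[\bar\nu_i\gamma_\mu(1-\gamma_5)\nu_j\big]+{\rm h.c.}
\label{eq:H}
\end{equation}
The two complex matrices contain 36 real numbers. We work to first order in
$\mathcal H_{\rm eff}$ and to all orders in QCD. We neglect photon radiation,
CP violation in $B$ mixing itself, and CP violation in kaon and hyperon decays.
The new observables involve only neutral $b$ hadrons, which have no tree-level
tau pole contribution.

Write $V^\mu=\bar s\gamma^\mu b$, $A^\mu=\bar s\gamma^\mu\gamma_5b$ and
$c_{V,A}=(C_L\pm C_R)/C_L^{\rm SM}$, so that the quark current is proportional
to $c_VV^\mu-c_AA^\mu$. With the scalar product
$\langle X,Y\rangle=\frac13\tr XY^\dagger$, the usual parameters are given by
\begin{equation}
R_V\equiv\langle c_V,c_V\rangle=\epsilon^2(1-2\eta)\,,\qquad
R_A\equiv\langle c_A,c_A\rangle=\epsilon^2(1+2\eta)\,.
\end{equation}
These are the short distance rates of $B\to K\nu\bar\nu$ and of longitudinal
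$B\to K^*\nu\bar\nu$ in units of their SM values. We take both to be nonzero,
set $n_X=c_X/\sqrt{R_X}$, and define four complex numbers
\begin{equation}
\rho=\tfrac13\tr n_Vn_A^\dagger\,,\quad z_V=\tfrac13\tr n_V^2\,,\quad
z_A=\tfrac13\tr n_A^2\,,\quad w=\tfrac13\tr n_Vn_A\,.
\label{eq:par}
\end{equation}
All four equal one in the SM. Now decompose $n_V=h_1+ih_2$ and $n_A=h_3+ih_4$
with Hermitian $h_a$, and regard the Hermitian $3\times3$ matrices as the
Euclidean space $\mathbb R^9$. Expanding (\ref{eq:par}) shows that the Gram
matrix $G_{ab}=\langle h_a,h_b\rangle$ is
\begin{equation}
G=\frac12\begin{pmatrix}
1+\re z_V&\im z_V&\re(\rho+w)&\im(w-\rho)\\
\im z_V&1-\re z_V&\im(w+\rho)&\re(\rho-w)\\
\re(\rho+w)&\im(w+\rho)&1+\re z_A&\im z_A\\
\im(w-\rho)&\re(\rho-w)&\im z_A&1-\re z_A
\end{pmatrix}.
\label{eq:G}
\end{equation}

\emph{Every observable in which the neutrinos are undetected depends on the
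couplings only through the ten real parameters $\epsilon,\eta,\rho,z_V,z_A,w$.
A set of values occurs if and only if $R_{V,A}>0$ and $G$ is positive
semidefinite.}

To see this, write (\ref{eq:H}), including its conjugate, as
$\sum_aJ_a^\mu\,\bar\nu h_a\gamma_\mu(1-\gamma_5)\nu$. The four Hermitian quark
currents $J_a$ depend on the couplings only through $R_{V,A}$. For any initial
and final hadronic states, including superpositions of spins or flavors, the
amplitude to emit $\nu_i\bar\nu_j$ is then
$\sum_a(h_a)_{ij}\langle J_a^\mu\rangle\ell_\mu$, with a flavor independent
spinor factor $\ell_\mu$. Summing over $i,j$ and integrating over the neutrino
momenta at fixed total momentum $q$ gives a rate proportional to
\begin{equation}
\sum_{ab}G_{ab}\,\langle J_a^\mu\rangle\langle J_b^\nu\rangle^*L_{\mu\nu}\,,
\qquad
L_{\mu\nu}=q_\mu q_\nu-q^2g_{\mu\nu}
=q^2\!\sum_{\lambda=0,\pm1}\!\varepsilon^*_{\lambda\mu}\varepsilon_{\lambda\nu}\,.
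\label{eq:L}
\end{equation}
This proves the first statement. The second holds because the Gram matrices of
four vectors in $\mathbb R^9$ are exactly the positive semidefinite ones.

Two quadruples of vectors have the same Gram matrix precisely when an orthogonal
transformation maps one to the other. The observables therefore have an $O(9)$
symmetry, which is much larger than the freedom to choose a neutrino basis.
(Symmetries of this kind are also used to count observables in
$B\to K^*\ell^+\ell^-$~\cite{Egede}.)

Suppose next that the hadronic matrix elements are unknown functions, restricted
only by Lorentz invariance and the discrete symmetries of QCD. Independent
positive rescalings of $c_V$ and $c_A$ can then be absorbed into
$\langle V^\mu\rangle$ and $\langle A^\mu\rangle$. Hence $\epsilon$ and $\eta$
cannot be measured without hadronic input, and any quantity that can is a
function of $G$. We now show how to measure $G$.

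\section{Observables}

\subsection{$\Lambda_b\to\Lambda(\to p\pi^-)\nu\bar\nu$}

Take the $z$ axis along the $\Lambda$ momentum in the $\Lambda_b$ rest frame.
Let the $\Lambda_b$ have polarization $\mathcal P$ along an axis at polar angle
$\theta$. In the $\Lambda$ rest frame, reached by a boost along $z$, the proton
has polar angle $\theta_p$. Its azimuth, measured from that of the polarization
axis, is $\varphi$. With $\alpha$ the $\Lambda$ decay asymmetry, the
distribution at fixed $q^2$ is proportional to
\begin{align}
1&+\alpha S_1\cos\theta_p+\mathcal PS_2\cos\theta
+\alpha\mathcal PS_3\cos\theta\cos\theta_p\nonumber\\
&+\alpha\mathcal P\,(S_4\cos\varphi+A_5\sin\varphi)\sin\theta\sin\theta_p\,.
\label{eq:ang}
\end{align}
This is the form found in~\cite{AR}, whose notation we follow up to the
convention for the azimuth. We treat $\alpha$ and $\mathcal P$ as measured
elsewhere. For arbitrary coupling matrices we find
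\begin{equation}
\rho=-\sigma\,\frac{S_1+S_2+2iA_5}{\sqrt{(1+S_3)^2-4S_4^2}}\,,
\label{eq:rho}
\end{equation}
at every $q^2$ where the denominator is nonzero. Here $\sigma$ is the relative
sign of the two longitudinal form factors. It is $+1$ in lattice QCD~\cite{DM},
and none of the tests in Section~4 depends on it.

For the derivation let $m_\pm=m_{\Lambda_b}\pm m_\Lambda$ and
$s_\pm=m_\pm^2-q^2$, and let $P$ be the sum of the two baryon momenta. By
(\ref{eq:L}) the three dineutrino helicities add incoherently. In the helicity
basis of form factors~\cite{FY,DM}, the longitudinal matrix elements are
\begin{equation}
\varepsilon_0\!\cdot\!\langle V\rangle
=f_+\frac{m_+}{s_+}(\varepsilon_0\!\cdot\!P)\,\bar u_\Lambda u_{\Lambda_b}\,,\qquad
\varepsilon_0\!\cdot\!\langle A\rangle
=-g_+\frac{m_-}{s_-}(\varepsilon_0\!\cdot\!P)\,\bar u_\Lambda\gamma_5u_{\Lambda_b}\,.
\end{equation}
Both baryons are stable in QCD, so time reversal makes $f_+$ and $g_+$ real. We
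have $\varepsilon_0\cdot P=\sqrt{s_+s_-/q^2}$ and, as matrices in spin space,
$\bar u_\Lambda u_{\Lambda_b}=\sqrt{s_+}$ and
$\bar u_\Lambda\gamma_5u_{\Lambda_b}=-\sqrt{s_-}\,\sigma_z$. The longitudinal
amplitude is thus diagonal in the baryon spin, with entries proportional to
\begin{equation}
\mathcal A_\pm=x\,n_V\mp y\,n_A\,,\qquad
x=m_+\sqrt{R_Vs_-}\,f_+\,,\quad y=m_-\sqrt{R_As_+}\,g_+\,.
\end{equation}
The flavor sums are
\begin{equation}
\langle\mathcal A_\pm,\mathcal A_\pm\rangle=x^2+y^2\mp2xy\,\re\rho\,,\qquad
\langle\mathcal A_+,\mathcal A_-\rangle=x^2-y^2+2ixy\,\im\rho\,.
\end{equation}
The two transverse amplitudes flip the baryon spin, by conservation of $J_z$.
We denote their flavor-summed squares by $t_\pm$ and will not need their values.

The initial density matrix is $(1+\mathbf p\cdot\boldsymbol\sigma)/2$, where
$\mathbf p$ is the polarization vector. The decay analyzer is
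$1+\mathbf a\cdot\boldsymbol\sigma$, where $\mathbf a$ is $\alpha$ times the
proton direction. The spin trace is
\begin{equation}
\tfrac12\sum_\pm(1\pm p_z)\big[\langle\mathcal A_\pm,\mathcal A_\pm\rangle(1\pm a_z)
+t_\pm(1\mp a_z)\big]
+p_Ta_T\,\re\!\big[\langle\mathcal A_+,\mathcal A_-\rangle e^{i\varphi}\big],
\end{equation}
with $p_T=\mathcal P\sin\theta$ and $a_T=\alpha\sin\theta_p$. This is
$N=x^2+y^2+(t_++t_-)/2$ times (\ref{eq:ang}). The transverse terms cancel in
the combinations
\begin{align}
N(1+S_3)&=2(x^2+y^2)\,,& NS_4&=x^2-y^2\,,\nonumber\\
N(S_1+S_2)&=-4xy\,\re\rho\,,& NA_5&=-2xy\,\im\rho\,.
\label{eq:comb}
\end{align}
The denominator of (\ref{eq:rho}) is therefore $4|xy|/N$, and the result follows.

For universal couplings $|\rho|=1$. This special case is implicit in
eqs.~(30)--(34) of~\cite{AR}, and is the Lee--Yang relation~\cite{LY} for the
longitudinal amplitude. Similar normalized interference terms occur in
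$b\to s\ell^+\ell^-$ at low recoil~\cite{BHvD}, where the cancellation of
hadronic effects relies on an expansion in $1/m_b$. Eq.~(\ref{eq:rho}) has no
such corrections.

Finite $q^2$ bins have only a second order effect. With $\Gamma'=d\Gamma/dq^2$,
define
\begin{equation}
X_\pm=\Gamma'\,\frac{1+S_3\pm2S_4}{s_\mp}\,,\qquad
Z=-\sigma\Gamma'\,\frac{S_1+S_2+2iA_5}{\sqrt{s_+s_-}}\,,
\end{equation}
and integrate them over a bin with any common positive weight. If
$r=|g_+/f_+|$ stays between $r_\pm=r_0(1\pm\delta)$ for some $r_0>0$ and
$\delta<1$, then
\begin{equation}
\frac{\int Z}{\sqrt{\int X_+\int X_-}}=\Omega\,\rho\,,\qquad
\sqrt{1-\delta^2}\le\Omega\le1\,.
\end{equation}
Indeed, (\ref{eq:comb}) gives $\Omega=\overline r/(\overline{r^2})^{1/2}$, where
the bar is an average with a positive weight, so $\Omega\le1$. Averaging
$(r-r_-)(r_+-r)\ge0$ gives
$2r_0\overline r\ge\overline{r^2}+r_+r_-\ge2(r_+r_-\overline{r^2})^{1/2}$, which
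is the lower bound. A $\pm20\%$ variation of the form factor ratio within a bin
changes $|\rho|$ by at most $2.1\%$ and leaves its phase unchanged.

The practical limitation is statistics. Consider $n$ background-free events with
perfect reconstruction. Since $\cos\theta\cos\theta_p$ and
$\sin\theta\sin\theta_p\cos\varphi$ have mean squares $1/9$ and $2/9$, the
method of moments gives errors of at most $3/(|\alpha\mathcal P|\sqrt n)$ on
$S_3$ and $3/(|\alpha\mathcal P|\sqrt{2n})$ on $S_4$, and likewise on $A_5$. At
the $Z$ pole $|\alpha\mathcal P|\simeq0.3$~\cite{AR}, so errors of $0.1$ call
for about $10^4$ such events. This is well beyond the present FCC-ee projection
of about $10\%$ on the branching ratio~\cite{Amhis}.

\subsection{$B_{d,s}(t)\to f\nu\bar\nu$}

Without mixing, an amplitude contains either $n_{V,A}$ or $n_{V,A}^\dagger$, so
the rate depends only on $\epsilon$, $\eta$ and $\rho$. The other parameters
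require $B$--$\bar B$ interference. Let $f$ be an eigenstate of charge
conjugation $C$ with eigenvalue $c_f$. Any state made of $\pi^0$,
$\eta^{(\prime)}$ and $K_S$ mesons with fixed momenta is of this type, in the
convention where $V_{us}V_{ud}^*$ is real. A related property of three-body
states was used for hadronic decays in~\cite{GH}.

We take $|B\rangle=-C|\bar B\rangle$ and
$|B_{L,H}\rangle\propto|B\rangle\pm e^{i\phi_M}|\bar B\rangle$, with
$\Delta m=m_H-m_L$ and $\Delta\Gamma=\Gamma_L-\Gamma_H$. The phase
$\phi=\phi_M+2\arg(V_{tb}V_{ts}^*)$ is an external input. In the SM it is zero
for $B_s$ and close to $-2\beta$ for $B_d$. Define
$v^\mu=\sqrt{R_V}\langle f|V^\mu|\bar B\rangle$,
$a^\mu=-\sqrt{R_A}\langle f|A^\mu|\bar B\rangle$ and
\begin{equation}
I_V=L_{\mu\nu}v^\mu v^{\nu*}\,,\qquad I_A=L_{\mu\nu}a^\mu a^{\nu*}\,,\qquad
I=L_{\mu\nu}v^\mu a^{\nu*}\,.
\end{equation}
Let $\tau=+1$ for an initial $\bar B$ and $\tau=-1$ for an initial $B$. At each
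point of the hadronic phase space,
\begin{align}
e^{\Gamma t}\,d\Gamma(t)\propto{}&
I_V\Big[\cosh\tfrac{\Delta\Gamma t}2-\re(\xi z_V)\Big]
+I_A\Big[\cosh\tfrac{\Delta\Gamma t}2+\re(\xi z_A)\Big]\nonumber\\
&+2\tau\,\re I\;\re\rho\,\cos\Delta mt
-2\,\im I\Big[\im\rho\,\cosh\tfrac{\Delta\Gamma t}2+\im(\xi w)\Big],
\label{eq:time}
\end{align}
where $\xi=c_fe^{i\phi}\big(\sinh\frac{\Delta\Gamma t}2+i\tau\sin\Delta mt\big)$.

To derive this, note that $C$ maps $V\to-V^\dagger$ and $A\to A^\dagger$. Hence
$\langle f|V^\dagger|B\rangle=c_f\langle f|V|\bar B\rangle$ and
$\langle f|A^\dagger|B\rangle=-c_f\langle f|A|\bar B\rangle$, whatever the strong
phases. The state
$|\bar B(t)\rangle=\gamma_+|\bar B\rangle+e^{-i\phi_M}\gamma_-|B\rangle$ then
decays with an amplitude proportional to $Y_Vv^\mu+Y_Aa^\mu$, where
\begin{equation}
Y_V=\gamma_+\tilde n_V+c_f\gamma_-\tilde n_V^\dagger\,,\qquad
Y_A=\gamma_+\tilde n_A-c_f\gamma_-\tilde n_A^\dagger\,,\qquad
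\tilde n_X=e^{i\phi/2}n_X\,.
\end{equation}
The standard mixing functions obey
$2e^{\Gamma t}|\gamma_\pm|^2=\cosh\frac{\Delta\Gamma t}2\pm\cos\Delta mt$ and
$2e^{\Gamma t}\gamma_+\gamma_-^*=-\sinh\frac{\Delta\Gamma t}2-i\sin\Delta mt$.
For an initial $B$ they are interchanged. The products
$e^{\Gamma t}\langle Y_X,Y_X\rangle$ are the two brackets in the first line of
(\ref{eq:time}). The second line is
$2e^{\Gamma t}\re[I\langle Y_V,Y_A\rangle]$, with
\begin{equation}
\langle Y_V,Y_A\rangle=|\gamma_+|^2\rho-|\gamma_-|^2\rho^*
-2ic_f\,\im(\gamma_+\gamma_-^*e^{i\phi}w)\,.
\end{equation}

For spinless final hadrons, parity makes $I_{V,A}$ even and every vector--axial
interference term odd when all momenta are reversed in the $B$ frame. With at
most two hadrons this reversal is a rotation, so the interference vanishes.
Such modes, whether or not they are $C$ eigenstates, are blind to $\rho$ and $w$.

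For a single pseudoscalar $I_A=0$, and for a longitudinal vector meson $I_V=0$.
The remaining hadronic function is then an overall factor in (\ref{eq:time}).
The time dependence of $B_s\to\eta^{(\prime)}\nu\bar\nu$ thus gives $z_V$, and
that of longitudinal $B_s\to\phi\nu\bar\nu$ gives $z_A$. Since
$\Delta\Gamma_d\simeq0$, the modes $B_d\to K_S\nu\bar\nu$ and
$B_d\to K^*(\to K_S\pi^0)\nu\bar\nu$ give only $\im(e^{i\phi}z_{V,A})$. These are
the observables of~\cite{DFKN}, extended to coupling matrices.

The parameter $w$ first appears with three mesons, for example in
$B_s\to K_SK_S\pi^0\nu\bar\nu$. The four functions of time in the parity-odd part
of (\ref{eq:time}) are linearly independent, and their coefficients give
\begin{equation}
k_1=\re\rho\;\re I\,,\qquad k_2=\im\rho\;\im I\,,\qquad k_3=w\;\im I\,,
\end{equation}
with $k_3$ complex. We must assume that $\im I$ does not vanish identically. No
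symmetry requires it to vanish; without rescattering, time reversal would make
$I$ purely imaginary. We have not computed its size, but a nonzero $k_2$ or
$k_3$ verifies the assumption experimentally. If $\im\rho\neq0$, the baryon
measurement (\ref{eq:rho}) calibrates the unknown function:
\begin{equation}
w=\frac{k_3}{k_2}\,\im\rho\,.
\label{eq:w}
\end{equation}
Here $k_2$ and $k_3$ may be integrated over phase space with any common
parity-odd weight for which the integral of $k_2$ is nonzero. In the same way
$B_d\to K_S\pi^0\pi^0\nu\bar\nu$ gives $\re(e^{i\phi}w)$.

If $\rho$ is real and nonzero, one can use the limit $q^2\to0$ instead. There
$L_{\mu\nu}=q_\mu q_\nu$ has rank one, so $|I|^2=I_VI_A$. The parity-even part of
(\ref{eq:time}) gives $I_V+I_A$ and $z_AI_A-z_VI_V$, which fix $I_V$ and $I_A$
if $z_V+z_A\ne0$. Provided $\im I\neq0$ in this limit,
\begin{equation}
w=\pm\frac{k_3}{\sqrt{I_VI_A-k_1^2/\rho^2}}\,\bigg|_{q^2\to0}\,.
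\label{eq:w0}
\end{equation}
Both signs must be kept unless $G\ge0$ excludes one of them.

\section{New Physics Sensitivity}

Many flavor hypotheses state that $C_L$ and $C_R$ are complex linear
combinations of $d$ fixed Hermitian matrices. Equivalently, all $h_a$ lie in a
$d$-dimensional subspace $U\subset\mathbb R^9$. Universality has $d=1$, NP in a
single flavor has $d=2$, and lepton flavor conservation has $d=3$.

Let $u_X$ be the squared norm of the part of $n_X$ orthogonal to $U+iU$. It is
the fraction of $R_X$ due to couplings that the hypothesis forbids. If
$\mu_1\ge\dots\ge\mu_4$ are the eigenvalues of $G$, then for $d\le3$
\begin{equation}
u_V+u_A\ \ge\ \mu_{d+1}+\dots+\mu_4\,.
\label{eq:bound}
\end{equation}
\emph{For every $U$ and all allowed values of the ten parameters, there are
couplings that attain equality.} No stronger bound can therefore follow from
$b\to s\nu\bar\nu$ data. In particular, the hypothesis is compatible with the
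data if and only if ${\rm rank}\,G\le d$.

The proof is the Eckart--Young argument for low rank approximation~\cite{EY}.
The operator $T=\sum_ah_a\langle h_a,\cdot\,\rangle$ on $\mathbb R^9$ has the
same nonzero eigenvalues as $G$. Let $E_1,\dots,E_4$ be orthonormal eigenvectors
for $\mu_1,\dots,\mu_4$, and let $\Pi$ be the orthogonal projector on $U$. Then
\begin{equation}
u_V+u_A=\tr[(1-\Pi)T]=\sum_{k=1}^4\mu_k\big(1-\langle E_k,\Pi E_k\rangle\big)\,.
\end{equation}
The numbers $\langle E_k,\Pi E_k\rangle$ lie in $[0,1]$ and sum to at most $d$,
which gives (\ref{eq:bound}). An $O(9)$ transformation that takes
$E_1,\dots,E_d$ into $U$ changes no observable and gives equality.

The $\mu_k$ are invariant under separate rephasings of $n_V$ and $n_A$, since
these act on $G$ by orthogonal conjugation. They are therefore independent of
the sign $\sigma$. They are also independent of the mixing phase $\phi$ if
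$z_V$, $z_A$ and $w$ are all taken from $B_s$ decays.

\subsection{Lepton Flavor Universality}

Modified $Z$ penguins, and all other universal interactions, give
$n_X=e^{i\vartheta_X}\one$. Hence
\begin{equation}
|\rho|=|z_V|=|z_A|=1\,,\qquad\rho^2=z_Vz_A^*\,,\qquad w=\rho z_A\,.
\end{equation}
The first relation can be tested in the baryon decay alone. In general
$|\rho|\le1$, with equality exactly when $c_V$ and $c_A$ are proportional. Thus
\begin{equation}
(S_1+S_2)^2+4S_4^2+4A_5^2\le(1+S_3)^2\,,
\label{eq:LFU}
\end{equation}
and a strict inequality implies both right-handed quark currents and
non-universal neutrino couplings. The sum
$|\langle n_V,\one\rangle|^2+|\langle n_A,\one\rangle|^2$ cannot exceed
$1+|\rho|$, the larger eigenvalue of the Gram matrix of $n_V$ and $n_A$. The
non-universal fractions therefore obey $u_V+u_A\ge1-|\rho|$.

The effect can be of order one. Add $C_R^{\tau\tau}=2C_L^{\rm SM}$ to the SM, so
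that $c_V={\rm diag}(1,1,3)$ and $c_A={\rm diag}(1,1,-1)$. Then $R_V=11/3$ and
$R_A=z_V=z_A=1$. The SM value $4.97\times10^{-6}$~\cite{HPQCD} of the short
distance $B^+\to K^+\nu\bar\nu$ branching ratio becomes $1.8\times10^{-5}$, in
agreement with Belle~II. The universal couplings $c_V=\sqrt{11/3}\,\one$,
$c_A=\pm\one$ give identical distributions in all one- and two-meson modes,
including their time dependence. Eq.~(\ref{eq:rho}) separates the two cases:
\begin{equation}
\rho_{\,\tau\text{ only}}=-1/\sqrt{33}\simeq-0.17\,,\qquad
\rho_{\,\rm universal}=\pm1\,.
\end{equation}

\subsection{A Single Flavor or a Single $Z'$}

Suppose that the non-universal parts of $C_L$ and $C_R$ are complex multiples of
one Hermitian matrix. This covers NP coupled only to $\nu_\tau$, and also
tree-level exchange of one real $Z'$ with arbitrary couplings. Both are cases of
$d=2$, and they can be tested without measuring $w$. Define
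\begin{equation}
\Sigma=|\rho|^2+|\rho^2-z_Vz_A^*|-1\,,\qquad
\Delta=\sqrt{(1-|z_V|^2)(1-|z_A|^2)}\,.
\end{equation}
\emph{A triple $(\rho,z_V,z_A)$ arises from some couplings if and only if}
\begin{equation}
|z_V|\le1\,,\qquad|z_A|\le1\,,\qquad\Sigma\le\Delta\,.
\label{eq:region}
\end{equation}
\emph{It arises from couplings with ${\rm rank}\,G\le2$ if and only if, in
addition,}
\begin{equation}
\Sigma=\pm\Delta\,.
\label{eq:sumrule}
\end{equation}

The bounds on $|z_X|$ are the Cauchy--Schwarz inequality. For the rest, note
that rephasing $n_V$ and $n_A$ changes neither $\Sigma$, $\Delta$ nor the rank.
We may thus take $z_X=\cos2\chi_X$ with $0\le\chi_X\le\pi/4$. By (\ref{eq:G}),
\begin{equation}
n_V=\cos\chi_V\,e_1+i\sin\chi_V\,e_2\,,\qquad
n_A=\cos\chi_A\,e_1'+i\sin\chi_A\,e_2'\,,
\end{equation}
where $(e_1,e_2)$ and $(e_1',e_2')$ are orthonormal pairs in $\mathbb R^9$. The
overlap matrix $O_{kl}=\langle e_k,e_l'\rangle$ has singular values at most one,
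and $\rho$ is linear in it:
\begin{align}
\rho={}&\cos\chi_V\cos\chi_A\,O_{11}+\sin\chi_V\sin\chi_A\,O_{22}\nonumber\\
&+i\,(\sin\chi_V\cos\chi_A\,O_{21}-\cos\chi_V\sin\chi_A\,O_{12})\,.
\end{align}
The rank is at most two exactly when both pairs can be chosen in one plane, that
is, when $O$ can be chosen orthogonal. If $O$ is a rotation (upper signs) or a
reflection (lower signs) with first column $(\cos\psi,\sin\psi)$, then
\begin{equation}
\rho=\ell_1\cos\psi+i\ell_2\sin\psi\,,\qquad
\ell_1=\cos(\chi_V\mp\chi_A)\,,\quad\ell_2=\sin(\chi_V\pm\chi_A)\,.
\end{equation}
In both cases $\ell_1^2-\ell_2^2=z_Vz_A\equiv k$, so $\rho$ runs over one of two
ellipses, possibly degenerate, with foci $\pm\sqrt k$. On them
$\rho^2-k=(\ell_2\cos\psi+i\ell_1\sin\psi)^2$, and therefore
$\Sigma=\ell_1^2+\ell_2^2-1=\pm\Delta$. For any $\rho$,
\begin{equation}
\big(|\rho-\sqrt k|+|\rho+\sqrt k|\big)^2=2(\Sigma+1+k)\,.
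\end{equation}
The two ellipses are thus the entire level sets $\Sigma=\pm\Delta$, which proves
(\ref{eq:sumrule}).

The same identity shows that $\Sigma\le\Delta$ describes the filled outer
ellipse. By the singular value decomposition, any allowed $O$ is a convex
combination of orthogonal matrices, so $\rho$ lies in this region. Conversely,
the allowed values of $\rho$ at fixed $z_{V,A}$ form a convex set, because the
condition $G\ge0$ is convex. This set contains the outer ellipse and hence its
interior. This proves (\ref{eq:region}).

The inequality links baryon and meson CP asymmetries for every flavor structure.
For example, $z_V=z_A=z$ implies $|\im\rho|\le\sqrt{1-|z|^2}$. If the
mixing-induced observables have their SM values $z_V=z_A=1$, the asymmetry $A_5$
must vanish.

\subsection{Lepton Flavor Violation}

Now let $U$ be the space of diagonal matrices. Then $u_V$ is the fraction of
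short distance $B^+\to K^+\nu_i\bar\nu_j$ decays with $i\neq j$, and $u_A$ is the
same fraction for a longitudinal $K^*$. Eq.~(\ref{eq:bound}) becomes
\begin{equation}
\frac{\sum_{i\ne j}\Gamma(B\to K\nu_i\bar\nu_j)}{\Gamma(B\to K\nu\bar\nu)}
+\frac{\sum_{i\ne j}\Gamma_L(B\to K^*\nu_i\bar\nu_j)}{\Gamma_L(B\to K^*\nu\bar\nu)}
\ \ge\ \mu_4\,,
\label{eq:LFV}
\end{equation}
in every neutrino basis. \emph{The data can be reproduced by flavor conserving
couplings if and only if $\det G=0$.}

As an algebraic illustration, take $c_V$ and $c_A$ equal to the unit matrix
except for the entries $c_V^{\mu\tau}=c_A^{e\tau}=\sqrt3$. Then $R_V=R_A=2$ and
$\rho=z_V=z_A=w=1/2$. The other solution of (\ref{eq:w0}), $w=-1/2$, would give
$G_{22}=G_{44}=1/4$ and $G_{24}=1/2$, which violates positivity. The eigenvalues
of $G$ are $\frac54,\frac14,\frac14,\frac14$. These data would show that at least
one eighth of the decays in one of the two channels violate lepton flavor.

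A measurement of $w$ is indispensable for this test. For any allowed
$(\rho,z_V,z_A)$, the values of $w$ with $G\ge0$ form a nonempty compact set. At
a point of this set where $\re w$ is largest, $G$ is singular, since otherwise
$\re w$ could be increased. Hence there always exist flavor-diagonal couplings
with the given $\epsilon,\eta,\rho,z_V,z_A$. They reproduce all decays of
baryons and charged mesons, and all time-dependent decays to at most two
pseudoscalars. No combination of these measurements can establish lepton flavor
violation, even with exactly known form factors.

\subsection{Additional Light Fermions}

Further massless neutral fermions with vector couplings, such as right-handed
neutrinos, only enlarge the matrices $h_a$. The tensor $L_{\mu\nu}$ is the same
for both chiralities, and the chiralities do not interfere. The ten parameters,
their range and the results of Section~3 are thus unchanged, and any such model
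is mimicked exactly by three neutrinos with suitable $C_{L,R}$. Only the
interpretation changes: a strict inequality (\ref{eq:LFU}), or $\det G\ne0$,
then signals either the flavor structure described above or additional species.
Massive states and scalar or tensor operators lie outside our analysis. A $q^2$
dependence of the modulus of the right-hand side of (\ref{eq:rho}) would reveal
physics beyond (\ref{eq:H}) without any use of form factors.

\section{Conclusions}

With vector operators and arbitrary neutrino flavor structure, $b\to s\nu\bar\nu$
decays depend on ten real parameters. The familiar pair $\epsilon,\eta$ is the
part that cannot be obtained without hadronic matrix elements. The other eight
form the Gram matrix $G$. Six of them follow from $\Lambda_b$ spin correlations
and from the time dependence of $B_s$ decays to a single meson. The last two
require a time-dependent triple product. Their extraction assumes a nonzero
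hadronic interference term, which the measurement itself can confirm, and the
conditions stated with (\ref{eq:w}) and (\ref{eq:w0}).

The rank of $G$ counts the independent flavor structures in the interaction.
Rank two excludes universality, rank three excludes NP in a single flavor or
from a single $Z'$, and rank four excludes flavor conservation with three
neutrinos. The eigenvalues turn each statement into an optimal bound. All of
these tests are experimentally demanding, and we make no claim that $w$ is within
reach of a planned facility. The simplest is the universality test
(\ref{eq:LFU}), which needs one decay mode and is violated at order one by a
$\nu_\tau$ coupling that accounts for the Belle~II rate.

\end{document}
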